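\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\arsinh}{arsinh}

\title[The Hartman-Watson density to all orders]{The Hartman-Watson density
to all orders: Optimal error bounds, uniformly in the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Gerhold [\emph{J.~Appl.\ Probab.}~48 (2011)] found the leading term of the
  Hartman-Watson density at small arguments. We bound the remainder of the
  complete saddle point expansion explicitly, at every order, and for all
  values of the argument and the parameter. The bound has optimal growth in the
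  order and yields an exponentially small relative error. We also decide when
  the first neglected term bounds the error, and we rearrange the divergent
  expansion into a series that converges everywhere.
\end{abstract}

\keywords{Hartman-Watson distribution, Asian option, saddle point method,
optimal truncation}

\subjclass[2020]{Primary: 62E20; Secondary: 41A60, 60J65}

\maketitle

\section{Introduction and main results}

Black-Scholes prices of Asian options are expectations of functions of
\[
  A_t^{(\nu)}=\int_0^t \e^{2(W_h+\nu h)}\,\dd h,
\]
where $W$ is a standard Brownian motion. By a theorem of Yor~\cite{Yo92},
\begin{equation}\label{eq:yor}
  \prob[A_t^{(\nu)}\in\dd\alpha,\ W_t+\nu t\in\dd\xi]
  =\exp\Big(\nu\xi-\frac{\nu^2t}{2}-\frac{1+\e^{2\xi}}{2\alpha}\Big)\,
  \theta(\e^\xi/\alpha,t)\,\frac{\dd\alpha\,\dd\xi}{\alpha}.
\end{equation}
Here $\theta(r,t)=\mathrm{I}_0(r)f_r(t)$, and $f_r$ is the Hartman-Watson
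density~\cite{HaWa74}, whose Laplace transform is
$\mathrm{I}_{\sqrt{2u}}(r)/\mathrm{I}_0(r)$. The classical
representation~\cite{Yo80,MaYo05}
\begin{equation}\label{eq:theta}
  \theta(r,t)=\frac{r\,\e^{\pi^2/2t}}{\sqrt{2\pi^3t}}\int_0^\infty
  \e^{-\xi^2/2t-r\cosh\xi}\sinh\xi\,\sin\frac{\pi\xi}{t}\,\dd\xi
\end{equation}
suffers from severe cancellation when $t$ is small. This led Barrieu, Rouault,
and Yor~\cite{BaRoYo04} to logarithmic asymptotics for the distribution
function. Gerhold~\cite{Ge11} then approximated $f_r(t)$ itself, for fixed~$r$,
with relative error $\Oh(\sqrt t\log(1/t)^2)$. Pirjol~\cite{Pi21} expanded
$\theta(r,t)$ in powers of~$t$ with $rt$ fixed, and computed the first two
terms. In~\cite{Pi21,Pi25} he derived the uniform bound $t/70$ for the relative
error of the leading term from an inequality that he tested numerically. For
$rt=1$, he observed in~\cite{Pi25} that the first six terms alternate, and
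suggested that the error is always bounded by the first neglected term.

The present note determines the accuracy of this expansion at all orders.
Following Pirjol, we write $\rho=rt$. We use the two variables $w$ and
$z=w^2/2$ side by side, and consider the entire function
\[
  \phi(z)=\rho\cosh\sqrt{2z}-z,\qquad \phi'(z)=\rho\,\frac{\sinh w}{w}-1.
\]
It has exactly one critical point $z_0$ in $(-\pi^2/2,\infty)$. Put
$\mu=\phi''(z_0)>0$ and $\psi=\phi-\phi(z_0)$. The saddle point coefficients are
\begin{equation}\label{eq:cn}
  c_n=c_n(\rho)=\frac{(-1)^n}{n!\,(2\mu)^n}\,\frac{\dd^{2n}}{\dd z^{2n}}
  \Big(\frac{2\psi(z)}{\mu(z-z_0)^2}\Big)^{-n-1/2}\bigg|_{z=z_0},
\end{equation}
so that $c_0=1$ and
$c_1=\phi^{(4)}(z_0)/(8\mu^2)-5\phi'''(z_0)^2/(24\mu^3)$. We define the
remainder $R_N$ by
\begin{equation}\label{eq:expansion}
  f_r(t)=\frac{\e^{\phi(z_0)/t}}{2\pi t\sqrt\mu\;\mathrm{I}_0(r)}
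  \bigg(\sum_{n=0}^{N-1}c_nt^n+R_N\bigg).
\end{equation}
The prefactor is the leading term of~\cite{Pi21}.

The size of $R_N$ is governed by a second critical point. Let
$y_*=7.7252\dots$ be the root of $\tan y=y$ in $(2\pi,5\pi/2)$, and let
$\rho_*=y_*/\sin y_*=7.7897\dots$ The equation $\rho\sinh w=w$ has a unique root
\[
  w_1=x+\im y,\qquad x\ge0,\quad 2\pi<y\le y_*,
\]
and $x=0$ holds exactly for $\rho\ge\rho_*$ (see Section~\ref{se:rem}). We set
\[
  \Delta=\psi(w_1^2/2),\qquad D=|\Delta|,\qquad \Lambda=D/t,\qquad
  \eta=\rho\cosh w_1-1.
\]

\begin{theorem}\label{thm:main}
  For all $r>0$, $t>0$, and $N\ge1$,
  \begin{equation}\label{eq:main}
    |R_N|\le 7\,\Gamma(N+\tfrac16)\,\Lambda^{-N},
  \end{equation}
  and
  \begin{equation}\label{eq:D}
    \Lambda\ge\max\Big\{\frac{2\pi^2}{t},\ 2r,\
    \frac{2\pi}{t}\log\frac{2}{rt}\Big\}.
  \end{equation}
  If $\Lambda\ge1$ and $N$ is an integer nearest to $\Lambda$, then
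  \begin{equation}\label{eq:opt}
    |R_N|\le25\,\Lambda^{-1/3}\e^{-\Lambda}.
  \end{equation}
\end{theorem}

For fixed $r$ and $t\to0$, the setting of~\cite{Ge11}, the relative error after
$N$ terms is thus $\Oh((t/\log(1/t))^N)$, and optimal truncation reduces it to
$\Oh((rt/2)^{2\pi/t})$. All coefficients are explicit in terms of the single
root~$z_0$. The next theorem gives the true size of the remainder.

\begin{theorem}\label{thm:sharp}
  Fix $\rho$ and let $N\to\infty$. The following holds uniformly in $t>0$.
  If $\rho\ne\rho_*$, then
  \begin{equation}\label{eq:sharp}
    R_N=\frac{\chi}{\pi}(-t)^N\,\Gamma(N)\,
    \Im\bigg(\frac{w_1\sqrt{\mu/\eta}}{\Delta^N(1+Nt/\Delta)}\,(1+\oh(1))\bigg),
  \end{equation}
  where $\chi=1$ for $\rho<\rho_*$ and $\chi=\frac12$ for $\rho>\rho_*$. This is
  also uniform in $\rho\in(0,\rho_*-\varepsilon]$, for each $\varepsilon>0$.
  If $\rho=\rho_*$, then
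  \begin{equation}\label{eq:sharp*}
    R_N\sim(-1)^N\kappa\,\frac{\Gamma(N+\frac16)\,\Lambda^{-N}}{1+N/\Lambda},
    \qquad
    \kappa=\frac{\Gamma(\frac43)\,y_*}{2\pi^{3/2}}\sqrt{\frac{3\mu}{2D}}
    \Big(\frac{6D}{y_*}\Big)^{1/3}\approx0.40.
  \end{equation}
\end{theorem}

Since $R_N/t^N\to c_N$ as $t\to0$, this contains the asymptotics of the
coefficients, and gives $\limsup(|c_N|/N!)^{1/N}=1/D$. Hence there is no $\rho$
for which $D$ can be replaced by a larger number in~\eqref{eq:main}.
By~\eqref{eq:sharp*}, the number $\frac16$ in~\eqref{eq:main} cannot be lowered,
and~\eqref{eq:opt} is attained up to a constant factor. The value $\rho_*$ also
settles the question raised by the observation in~\cite{Pi25}.

\begin{theorem}\label{thm:env}
  If $\rho\ge\rho_*$, then $0<(-1)^NR_N<(-1)^Nc_Nt^N$ for all $N\ge1$ and $t>0$.
  If $\rho<\rho_*$, in particular if $\rho=1$, then $(-1)^nc_n$ changes sign
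  infinitely often, and there are infinitely many $N$ such that
  $|R_N|>|c_N|t^N$ for all small~$t$.
\end{theorem}

Finally, the accuracy~\eqref{eq:opt} can be surpassed by regrouping the same
coefficients. Let $m=4\pi^2$, $\gamma_0=1$, and
\[
  \gamma_n=\sum_{k=1}^n\binom{n-1}{k-1}\frac{\sqrt\pi\,m^kc_k}{\Gamma(k+\frac12)}
  \quad(n\ge1),\qquad
  \omega_n(t)=\int_0^\infty\Big(\frac{ts}{ts+m}\Big)^n
  \frac{\e^{-s}\,\dd s}{\sqrt{\pi s}}.
\]
The $\omega_n$ are confluent hypergeometric functions that do not involve~$r$.

\begin{theorem}\label{thm:conv}
  For all $r>0$ and $t>0$,
  \[
    f_r(t)=\frac{\e^{\phi(z_0)/t}}{2\pi t\sqrt\mu\;\mathrm{I}_0(r)}
    \sum_{n=0}^\infty\gamma_n\,\omega_n(t).
  \]
  There is an absolute constant $K$ such that
  $\sum_{n\ge N}|\gamma_n|\omega_n(t)\le K(1+t)\e^{-\pi\sqrt{N/t}}$ whenever
  $N\ge m/t$.
\end{theorem}

We start by writing the remainder as a contour integral. This device is due to
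Berry and Howls~\cite{BeHo91}; it was used for error bounds by
Boyd~\cite{Bo93} and by Bennett et al.~\cite{BeHoNeOl18}. The difficulty here
is uniformity in~$\rho$: the point $w_1$ escapes to infinity as $\rho\to0$, and
it merges with another saddle point at $\rho=\rho_*$. We overcome it by leading
explicit curves through~$w_1$, in place of steepest descent paths. The critical
points of $\sinh w/w$, among them $\im y_*$, also appear in the work of
N\'andori and Pirjol~\cite{NaPi22}, who expand the leading term in powers of
$\log\rho$.

\section{Analysis of the contour integral}\label{se:int}

Integrating by parts in~\eqref{eq:theta}, with $w=\xi+\im\pi$, we find
\begin{equation}\label{eq:contour}
  \theta(r,t)=\frac{\e^{\phi(z_0)/t}}{\pi\sqrt{2\pi t^3}}\,
  \Im\int_{w\in\im\pi+[0,\infty)}\e^{\psi(z)/t}\,\dd z
\end{equation}
(cf.\ \cite[Appendix~A]{MaYo05}). The product formula
\begin{equation}\label{eq:prod}
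  \phi'(z)+1=\rho\prod_{k\ge1}\Big(1+\frac{2z}{k^2\pi^2}\Big)
\end{equation}
shows that $\phi'<0$ on $[-2\pi^2,z_0)$ and $\phi'>0$ on $(z_0,\infty)$.
Therefore $\psi\ge0$ on $[-2\pi^2,\infty)$.

Call a simple, locally rectifiable curve $\cC$ in the $w$-plane
\emph{admissible} if it has the following three properties. It starts at a point
of $\im[2\pi,\infty)$ and then stays in the open first quadrant. It is
eventually the graph of a monotone function of $\Re w\to\infty$, with a limit
$\upsilon_\infty\in(3\pi/2,5\pi/2)$. And $\psi\notin(-\infty,0]$ on~$\cC$.
One example is the half-line $\cC_0$ given by $w=\xi+2\pi\im$, $\xi\ge0$, on which
\begin{equation}\label{eq:C0}
  \psi=\psi(\xi^2/2)+2\pi^2-2\pi\im\xi,\qquad\text{so that}\quad
  \Re\psi\ge2\pi^2.
\end{equation}

The image of an admissible curve in the $z$-plane, together with its complex
conjugate, bounds a simply connected domain $\Omega\ni z_0$. For each
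$\tau\ge0$, the function $\psi+\tau$ has exactly two zeros in~$\Omega$, counted
with multiplicity. Indeed, cut $\Omega$ off at $\Re w=X$, with $X$ large. Along
the cut we have $\psi+\tau\sim\rho\e^w/2$, so the argument increases by
$2\upsilon_\infty+\oh(1)$. On the rest of the boundary $\psi+\tau$ avoids the
negative axis, and its argument changes by $-2(\upsilon_\infty-2\pi)+\oh(1)$.
The total is~$4\pi$.

Apply this to $\cC_0$. For $\tau>0$ the two zeros are not real, hence simple
and conjugate. Let $z(\tau)$ be the one in the upper half-plane. It is smooth
in $\tau$, and $z(\tau)=z_0+\im\sqrt{2\tau/\mu}+\Oh(\tau)$ as $\tau\to0$. As
$\tau\to\infty$, the corresponding $w$ satisfies $\Re w\to\infty$ and
$\Im w\to\pi$, because $\psi\sim\rho\e^w/2$. We may therefore replace the path
in~\eqref{eq:contour} by the real segment from $-\pi^2/2$ to~$z_0$, which
contributes nothing, followed by the curve $z(\tau)$. This gives
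\begin{equation}\label{eq:borel}
  \theta(r,t)=\frac{\e^{\phi(z_0)/t}}{2\pi t\sqrt\mu}
  \int_0^\infty g(ts)\,\frac{\e^{-s}\,\dd s}{\sqrt{\pi s}},\qquad
  g(\tau)=\sqrt{2\mu\tau}\;\Im z'(\tau).
\end{equation}

\begin{lemma}\label{le:rem}
  Let $\cC$ be admissible, $N\ge1$, and $\tau>0$. Put
  $g_n=\sqrt\pi\,c_n/\Gamma(n+\frac12)$ and, using the principal branch,
  \[
    J_N(\tau)=\int_\cC\frac{\psi^{-N-1/2}}{1+\tau/\psi}\,\dd z.
  \]
  Then
  \begin{equation}\label{eq:g}
    g(\tau)=\sum_{n<N}g_n\tau^n+(-\tau)^N\frac{\sqrt{\mu/2}}{\pi}\,\Im J_N(\tau),
  \end{equation}
  and consequently
  \begin{equation}\label{eq:RN}
    R_N=(-t)^N\frac{\sqrt{\mu/2}}{\pi^{3/2}}
    \int_0^\infty\e^{-s}s^{N-1/2}\,\Im J_N(ts)\,\dd s.
  \end{equation}
\end{lemma}

\begin{proof}
  The curve $z(\tau)$ starts in $\Omega$ and cannot meet its boundary. So the
  zeros of $\psi+\tau$ in $\Omega$ are $z(\tau)$ and $\overline{z(\tau)}$. The
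  only zero of $\psi$ in $\Omega$ is the double zero~$z_0$. Hence
  $\psi=\sigma^2$, with $\sigma$ holomorphic in $\Omega$ and
  $\sigma'(z_0)=\sqrt{\mu/2}$. By continuity, $\sigma(z(\tau))=\im\sqrt\tau$.
  Since $\sigma<0$ to the left of $z_0$, we have $\sigma=-\psi^{1/2}$ on~$\cC$.
  Definition~\eqref{eq:cn} says that
  $g_n=(-1)^n\sqrt{\mu/2}\,\Res_{z_0}\sigma^{-2n-1}$.

  Now integrate $\tau^N\sigma^{1-2N}/(\psi+\tau)$ over the boundary of~$\Omega$;
  the cut at $\Re w=X$ is negligible as $X\to\infty$. By symmetry, the integral
  divided by $2\pi\im$ equals $\pi^{-1}\tau^N\Im J_N(\tau)$. As
  $z'(\tau)=-1/\psi'(z(\tau))$, the residues at $z(\tau)$ and
  $\overline{z(\tau)}$ add up to $(-1)^N2\sqrt\tau\,\Im z'(\tau)$. Expanding
  $1/(\psi+\tau)$ in powers of $\psi$, we see that the residue at $z_0$ is
  $(-1)^{N-1}\sum_{n<N}(-\tau)^n\Res_{z_0}\sigma^{-2n-1}$. This
  proves~\eqref{eq:g}, and~\eqref{eq:RN} follows from~\eqref{eq:borel}.
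\end{proof}

\section{Remainder estimate}\label{se:rem}

We first locate $w_1$. On $(2\pi,y_*]$, the function $y/\sin y$ decreases from
$\infty$ to~$\rho_*$. So a root with $x=0$ exists, and is unique, exactly for
$\rho\ge\rho_*$. For $x>0$, the equation $\rho\sinh w=w$ reads
\begin{equation}\label{eq:xy}
  \rho\sinh x\cos y=x,\qquad\rho\cosh x\sin y=y.
\end{equation}
Thus $\tan y/y=\tanh x/x$. As $x$ runs through $(0,\infty)$, the solution $y$
decreases from $y_*$ to $2\pi$, and $\rho=x/(\sinh x\cos y)$ decreases from
$\rho_*$ to~$0$. This proves the assertion made in the introduction.

We write
\[
  \Delta=a-\im b,\qquad\eta=p+\im q,\qquad M=|w_1|\sqrt{\mu/(2D)}.
\]

\begin{lemma}\label{le:saddle}
  We always have $a\ge\max\{2\pi^2,0.35y^2\}$ and $M^2\le2$. Moreover:
  \begin{itemize}
    \item[(a)] If $\rho\ge\rho_*$, then $b=0$, $\eta=y\cot y-1\ge0$, and
      $2\rho+14\le D\le2\eta+6y$.
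    \item[(b)] If $\rho<\rho_*$, then $p=x\coth x-1$, $q=y\tanh x$, $b=pq$, and
      \[
        \tfrac13y|w_1|\le D\le y|w_1|,\qquad\Im(w_1/\Delta)\ge1/y.
      \]
      The arguments of $\eta/\Delta$ and $w_1/\Delta$ lie in $(0,2\pi/3]$.
    \item[(c)] If $x\ge\log3$, then $\Re(\eta/\Delta)\le0$, $M^2\le\frac32$, and
      $\mu D\le y^2$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $z_0=w_0^2/2$ and $\eta_0=\rho\cosh w_0-1\in\mathbb R$. At a critical point
  we have $(\rho\cosh w)^2=\rho^2+w^2$, hence $2\phi=1+\rho^2-(\rho\cosh w-1)^2$.
  Therefore
  \begin{equation}\label{eq:Delta}
    2\Delta=\eta_0^2-\eta^2.
  \end{equation}
  From $\phi(z_0)\le\phi(x^2/2)$ and $\rho\cosh x=y/\sin y$ we get
  $a\ge y^2/2-y\tan(y/2)$. Since $\tan(y/2)\le\min\{0.88,\frac2\pi(y-2\pi)\}$,
  both lower bounds for $a$ follow.

  By~\eqref{eq:prod}, $\mu=\sum_{k\ge1}2/(k^2\pi^2+2z_0)$. If $\rho\le1$, then we
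  may take $w_0\ge0$, and $\eta_0=w_0\coth w_0-1=\mu w_0^2$, so that
  \begin{equation}\label{eq:mu1}
    \mu\le\tfrac13,\qquad\mu w_0\le1,\qquad0\le\eta_0\le w_0.
  \end{equation}
  If $\rho\ge1$, then $w_0$ is imaginary, so $\phi(z_0)\ge-\rho$ and
  $|\eta_0|\le1+\rho$. In this case $v=-2z_0/\pi^2\in[0,1)$ satisfies
  \[
    \mu\le\frac2{\pi^2}\Big(\frac1{1-v}+\frac34\Big),\qquad
    \rho=\prod_{k\ge1}\Big(1-\frac v{k^2}\Big)^{-1}
    \ge\frac{1+(\pi^2/6-1)v}{1-v}.
  \]
  Eliminating $v$ yields
  \begin{equation}\label{eq:mu2}
    \mu\le(\rho+2)/8\qquad(\rho\ge1).
  \end{equation}

  (a) Here $\phi'\le0$ on $[-y^2/2,-2\pi^2]$, and so
  $a\ge\phi(-2\pi^2)-\phi(-\pi^2/2)=2\rho+3\pi^2/2$. On the other hand,
  $\rho\le\eta+1+y$ gives $a\le\eta+1+y^2/2+\rho\le2\eta+6y$.
  By~\eqref{eq:mu2}, $M^2\le y_*^2/32<2$.

  (b) The formulas for $p,q,b$ follow from~\eqref{eq:xy} and~\eqref{eq:Delta}.
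  In particular, $y(x-1)\le b=y(x-\tanh x)\le xy$. We claim that $a\le y^2$. If
  $\rho\le1$, then~\eqref{eq:xy} gives $w_0\le x$, hence $\eta_0\le p$ and
  $2a\le q^2$. If $\rho\ge1$, then
  \[
    a=x\coth x-\tfrac12x^2+\tfrac12y^2-\phi(z_0)\le1+\tfrac12y^2+\rho_*\le y^2.
  \]
  It follows that $D\le y|w_1|$ and $D^2\le y(ya+xb)=yD^2\,\Im(w_1/\Delta)$. The
  lower bound for $D$ comes from $a\ge y^2/3$ and $b\ge xy/3$ if $x\ge\frac32$,
  and from $a\ge0.35y^2$ and $|w_1|\le1.05y$ otherwise. Finally,
  $b/a\le3\min\{p/q,x/y\}$, and $\arctan(1/s)+\arctan(3s)\le2\pi/3$ for all
  $s>0$. This bounds the two arguments.

  Note that $M^2\le3\mu|w_1|/(2y)$ and $\mu D\le\mu|w_1|y$. If $x\le\log3$, then
  $|w_1|\le1.016y$ and $\mu\le1.23$, so that $M^2\le2$.

  (c) By~\eqref{eq:Delta}, $2\Re(\eta\overline\Delta)=p(\eta_0^2-|\eta|^2)$. It
  thus suffices to show $|\eta_0|\le|\eta|$ and $\mu|w_1|\le y$. If $\rho\le1$,
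  we already know that $0\le\eta_0\le p$. Moreover, $a>0$ implies
  $x\le p+1\le\eta_0+q+1\le w_0+y+1$. So~\eqref{eq:mu1} gives
  $\mu|w_1|\le1+(2y+1)/3\le y$. If $\rho\ge1$, we use
  \[
    \rho^2=\frac{x^2}{\sinh^2x}+\frac{y^2}{\cosh^2x},\qquad
    \cosh x\ge\tfrac53,\qquad\tanh x\ge\tfrac45.
  \]
  Then $x\le3$ and $\rho\le(1+0.36y^2)^{1/2}\le\min\{4.75,\,0.8y-1\}$. Hence
  $|\eta_0|\le0.8y\le q$, and~\eqref{eq:mu2} gives
  $\mu|w_1|\le0.85\cdot1.11y\le y$.
\end{proof}

The lemma implies~\eqref{eq:D}. Indeed, $2\rho_*<2\pi^2$, and for $\rho<\rho_*$
we have $D\ge y(x-1)$ and $\e^x\ge\cosh x\ge2\pi/\rho$.

We now build a contour through $w_1$ on which $|\psi|$ grows at least cubically.
For $w=w_1+u$, the addition theorem gives
\begin{equation}\label{eq:local}
  \psi=\Delta+\eta\,C(u)+w_1S(u)+T(u),
\end{equation}
where $C=\cosh u-1$, $S=\sinh u-u$, and $T=\cosh u-1-u^2/2$. Note that $T'=S$
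and $S'=C$. Throughout, $\ell$ is the arc length in the $w$-plane, measured
from~$w_1$.

\emph{The outgoing arm.} Let
\begin{equation}\label{eq:arm}
  u=2\arsinh(\lambda\e^{-\im\pi/6}),\qquad\lambda\ge0.
\end{equation}
Then $C=2\lambda^2\e^{-\im\pi/3}$ and
$\dd u=2\e^{-\im\pi/6}(1+\lambda^2\e^{-\im\pi/3})^{-1/2}\dd\lambda$. Thus
$\arg\dd u\in[-\pi/6,0]$, and $\Im u$ decreases to $-\pi/3$. Moreover,
$\dd\lambda/\dd\ell$ is increasing and at least $\frac12\max\{1,\lambda\}$. With
$V=\int_0^\ell|C|\,\dd\ell$, we deduce
\begin{gather*}
  |C|\ge\ell^2/2,\qquad\ell^3/6\le V\le|C|,\qquad|T|\le V,\\
  \arg(C\,\dd u)\in[-\pi/2,-\pi/3],\qquad\arg T\in[-2\pi/3,-\pi/3].
\end{gather*}
As $\arg\eta\in[0,\pi/2]$ whenever $\eta\neq0$, formula~\eqref{eq:local} yields
\[
  \Re(\psi-\Delta)\ge\big(\tfrac12|\eta|+\tfrac{\sqrt3}2y-\tfrac12\big)V\ge0.
\]
If $\rho\ge\rho_*$, this is at least $DV/16$, by Lemma~\ref{le:saddle}(a). If
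$\rho<\rho_*$, we use part~(b). It gives $\Re(\eta C/\Delta)\ge0$. For
$\omega\in(0,2\pi/3]$ and $\alpha\in[\pi/3,\pi/2]$ we have
$\cos(\omega-\alpha)\ge\sin(\omega)/\sqrt3$, whence
$\Re(w_1S/\Delta)\ge\Im(w_1/\Delta)V/\sqrt3$. Finally,
\[
  \Re(T/\Delta)=\frac{a\Re T-b\Im T}{D^2}\ge-\frac{aV}{2D^2}
  \ge-\Im(w_1/\Delta)\frac V{2y}.
\]
Adding up, we find
$\Re(\psi/\Delta)-1\ge(\frac1{\sqrt3}-\frac1{4\pi})V/y_*\ge V/16$. So, for
every~$\rho$, we have $\Re\psi>0$ on the outgoing arm, and
\begin{equation}\label{eq:cubic}
  |\psi|\ge D\,(1+\ell^3/125).
\end{equation}
If $\rho\ge\rho_*$, this arm is an admissible curve by itself. Otherwise we need
an incoming arm as well.

\emph{The incoming arm for $0<x\le\log3$.} Take $w=w_1-u$, with $u$ as
in~\eqref{eq:arm}, up to the imaginary axis. Then $\ell\le2x/\sqrt3$ and
$\psi-\Delta=\eta C-w_1S+T$. Since $\lambda$ is convex in~$\ell$, the ratio
$|C|/\ell^2$ increases, and therefore
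\[
  |S|\le|C|\ell/3\le0.385x|C|,\qquad|T|\le|C|\ell^2/12\le0.02xy|C|.
\]
In this range, $q\ge0.728xy$, $p\le x^2/3$, and $|w_1|\le1.016y$. Hence
$\arg\eta\in[\pi/3,\pi/2]$. The angle $\beta=-\arg\Delta$ satisfies
$0<\beta\le b/a\le3(x-\tanh x)/y<0.15$, and $\cos(\pi/6+0.15)>0.78$. For both
$\alpha=0$ and $\alpha=\beta$, we obtain
\begin{align*}
  \Re\big(\e^{\im\alpha}(\psi-\Delta)\big)
  &\ge(0.78\cdot0.728-1.016\cdot0.385-0.02)\,xy|C|\\
  &\ge0.15\,xy|C|\ge0.064\,y\ell^3.
\end{align*}
As $D\le y|w_1|\le8y$, we again have $\Re\psi>0$ and~\eqref{eq:cubic}. The two
arms form an admissible curve.

\emph{The incoming arm for $x>\log3$.} Take the vertical ray $w=w_1+\im\ell$,
$\ell\ge0$. Here
\[
  \psi=\Delta-\eta(1-\cos\ell)-\im w_1(\ell-\sin\ell)
  +(\tfrac12\ell^2-1+\cos\ell),
\]
and the last bracket is non-negative. Lemma~\ref{le:saddle}(b,c) gives
\[
  \Re(\psi/\Delta)\ge1+(\ell-\sin\ell)/y_*.
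\]
For $\ell\le\pi$ we have $\ell-\sin\ell\ge\ell^3/12$, so~\eqref{eq:cubic} holds.
For $\ell\ge\pi$ we get $|\psi|\ge1.4D$. Next, $\Re\psi\ge-2p$ and
$-\Im\psi\ge pq\ge5p$. Hence $\psi\notin(-\infty,0]$, and
\begin{equation}\label{eq:108}
  |1+\tau/\psi|^{-1}\le\sqrt{1+4/25}<1.08\qquad(\tau>0).
\end{equation}
Furthermore, since $p\le x$,
\[
  \Re\psi-\Im\psi\ge(x+y)\ell+\tfrac12\ell^2+(a+b-3x-y-2).
\]
The bracket is at least $0.35y^2-2y-2+x(y-3)>0$. With $L=|w_1|\ell+\ell^2/2$, we
thus have
\begin{equation}\label{eq:far}
  |\psi|\ge\max\{1.4D,\ L/\sqrt2\}\quad\text{and}\quad|\dd z|\le\dd L
  \qquad(\ell\ge\pi).
\end{equation}
To obtain an admissible curve, join the ray to the imaginary axis by a
horizontal segment at a large height~$H$. On this segment $\psi\sim H^2/2$, so
its contribution to $J_N$ vanishes as $H\to\infty$. Lemma~\ref{le:rem} therefore
applies to the contour that descends the whole ray and then follows the outgoing
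arm.

It remains to integrate. By~\eqref{eq:RN},
\[
  \frac{|R_N|}{\Gamma(N+\frac16)\Lambda^{-N}}\le
  \frac{\sqrt{\mu/(2D)}}{\pi^{3/2}}\,\frac{\Gamma(N+\frac12)}{\Gamma(N+\frac16)}
  \int_\cC\Big|\frac\psi D\Big|^{-N-1/2}
  \sup_{\tau>0}\frac1{|1+\tau/\psi|}\,|\dd z|.
\]
The supremum is $1$ where $\Re\psi>0$, and on the vertical ray it is bounded
by~\eqref{eq:108}. We leave it aside for the moment. On a piece
where~\eqref{eq:cubic} holds, we use $|\dd z|\le|w_1|(1+\ell/(2\pi))\,\dd\ell$
and two beta integrals. Such a piece contributes at most
\[
  \frac M{\pi^{3/2}}\bigg(5\,\Gamma(\tfrac43)+\frac{25\,\Gamma(\frac23)}{6\pi}\,
  \frac{\Gamma(N-\frac16)}{\Gamma(N+\frac16)}\bigg)\le1.2M,
\]
the maximum being taken at $N=1$. By~\eqref{eq:far} and
Lemma~\ref{le:saddle}(c), the part $\ell\ge\pi$ of the vertical ray contributes
at most
\[
  \frac{\sqrt{\mu D}}{\pi^{3/2}}\,\frac{\Gamma(N+\frac12)}{\Gamma(N+\frac16)}\,
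  \frac{N+\frac12}{N-\frac12}\;1.4^{1/2-N}\le3.37,
\]
where $N=1$ is again the worst case. Table~\ref{ta:sum} collects the
contributions, and~\eqref{eq:main} follows.

\begin{table}[h]
  \begin{center}
    \renewcommand{\arraystretch}{1.3}
    \begin{tabular}{l|l|l}
      \emph{Range} & \emph{Bound for $M^2$} & \emph{Total contribution}\\ \hline\hline
      $x=0$ & $2$ & $1.2\sqrt2<1.7$\\ \hline
      $0<x\le\log3$ & $2$ & $2\cdot1.2\sqrt2<3.4$\\ \hline
      $x>\log3$ & $3/2$ & $1.47+1.08\,(1.47+3.37)<6.7$
    \end{tabular}
  \end{center}
  \caption{Bounds for $|R_N|\Lambda^N/\Gamma(N+\frac16)$.}
  \label{ta:sum}
\end{table}

For~\eqref{eq:opt}, write $s=N+\frac16=\Lambda+\delta$, with
$\delta\in[-\frac13,\frac23]$. Stirling's inequality gives
$\Gamma(s)\le\sqrt{2\pi}\,s^{s-1/2}\e^{-s+1/14}$, and
\[
  (s-\tfrac12)\log(s/\Lambda)\le\delta+\delta(\delta-\tfrac12)/\Lambda
  \le\delta+\tfrac5{18}.
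\]
Since $7\sqrt{2\pi}\,\e^{1/14+5/18}<25$, Theorem~\ref{thm:main} is proved.

\section{Large orders and resummation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  We evaluate $J_N(\tau)$ along the contour of Section~\ref{se:rem}; all
  estimates are uniform in $\tau>0$. On the contour, and wherever
  $|\psi/\Delta-1|\le\frac12$, the argument of $\psi$ stays away from $\pm\pi$, so
  \[
    |1+\tau/\psi|^{-1}=\Oh\big(|\psi/D|\,(1+\tau/D)^{-1}\big).
  \]
  We have seen that $\int_\cC|\psi/D|^{-3/2}|\dd z|=\Oh(|w_1|)$.
  By~\eqref{eq:cubic} and~\eqref{eq:far}, the part $\ell\ge\ell_0>0$ thus
  contributes $\Oh(|w_1|D^{-N-1/2}(1+\tau/D)^{-1}\vartheta^N)$ to $J_N(\tau)$,
  where $\vartheta<1$ depends only on~$\ell_0$.

  Let $\rho\le\rho_*-\varepsilon$. By Lemma~\ref{le:saddle}(b), the quantities
  $w_1/\Delta$, $1/\Delta$, $\eta/\Delta$, and $\Delta/\eta$ are bounded.
  By~\eqref{eq:local}, the map
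  \[
    v=\big(\log(\psi/\Delta)\big)^{1/2}=\big(\eta/(2\Delta)\big)^{1/2}u+\Oh(u^2)
  \]
  is conformal on a disc around $u=0$ that depends only on~$\varepsilon$. In view
  of~\eqref{eq:cubic}, each arm stays in one of the two sectors $\Re v^2>0$ near
  $v=0$. As $\arg(\eta/\Delta)\in(0,2\pi/3]$, the outgoing arm starts into the
  half-plane $\Re v>0$, and either incoming arm lies in $\Re v<0$. We move the
  part $\ell\le\ell_0$ to the real $v$-axis by means of two vertical segments,
  along which $\Re v^2$ is no smaller than at $\ell=\ell_0$. Now
  $\psi^{-N-1/2}=\Delta^{-N-1/2}\e^{-(N+1/2)v^2}$, and the remaining factor of
  the integrand, divided by $w_1/(1+\tau/\Delta)$, is holomorphic and uniformly
  bounded near $v=0$. Laplace's method yields
  \[
    J_N(\tau)\sim\frac{w_1\Delta^{-N}}{1+\tau/\Delta}\sqrt{\frac{2\pi}{N\eta}}.
  \]
  For fixed $\rho>\rho_*$ the contour starts at $v=0$, and we obtain half of this.
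  For $\rho=\rho_*$ we have $\eta=0$, and we use instead
  \[
    v=\big(\log(\psi/D)\big)^{1/3}\sim\big(y_*/(6D)\big)^{1/3}\e^{\im\pi/6}u.
  \]
  The outgoing arm is tangent to the positive $v$-axis, and so
  \[
    J_N(\tau)\sim\im y_*\e^{-\im\pi/6}\,\Gamma(\tfrac43)
    \Big(\frac{6D}{y_*N}\Big)^{1/3}\frac{D^{-N-1/2}}{1+\tau/D}.
  \]
  We insert these formulas into~\eqref{eq:RN}. Since $\Re\Delta>0$,
  \[
    \Big|\frac{1+Nt/\Delta}{1+st/\Delta}-1\Big|\le\frac{|N-s|}{s},
  \]
  and the mean of the right-hand side under the gamma law with parameter
  $N+\frac12$ is $\Oh(N^{-1/2})$. This proves~\eqref{eq:sharp}
  and~\eqref{eq:sharp*}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
  Let $\rho\ge\rho_*$. For $\xi>0$, define $\upsilon(\xi)\in(2\pi,y)$ by
  $\rho\sinh\xi\sin\upsilon=\xi\upsilon$. This function decreases from $y$
  to~$2\pi$, and $\psi$ is real on the curve $w=\xi+\im\upsilon(\xi)$. By the
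  uniqueness of~$w_1$, the curve meets no further critical point. So $\psi$ is
  monotone along it, and increases from $D$ to~$\infty$. The curve is therefore
  admissible. Put $F(\psi)=\psi^{1/2-N}/(\psi+\tau)$, which is decreasing. Since
  $\Im z=\xi\upsilon$, integration by parts gives
  \[
    \Im J_N(\tau)=\int F(\psi)\,\dd(\xi\upsilon)
    =-\int_D^\infty\xi\upsilon\,F'(\psi)\,\dd\psi>0.
  \]
  Thus $(-1)^NR_N>0$ for all $N\ge1$. The upper bound follows from
  $R_N-R_{N+1}=c_Nt^N$.

  If $\rho<\rho_*$, then $\beta=-\arg\Delta\in(0,\pi/2)$. By~\eqref{eq:sharp},
  $(-1)^Nc_ND^N/\Gamma(N)$ is a positive multiple of $\sin(N\beta+\beta_0)$, up to
  $\oh(1)$, for some constant~$\beta_0$. Hence it changes sign infinitely often.
  For infinitely many $N$, we thus have $c_Nc_{N+1}>0$ or $c_N=0$. In both cases
  $|R_N|>|c_N|t^N$ for small~$t$, because $R_N$ has the asymptotic expansion
  $\sum_{n\ge N}c_nt^n$, which does not vanish identically.
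\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
  We apply the Euler transformation $v=\tau/(\tau+m)$, a classical tool for
  summing divergent series. On $\cC_0$ we have $\Re\psi\ge m/2$
  by~\eqref{eq:C0}, that is, $|1-m/\psi|\le1$. Insert
  \[
    \frac\tau{\psi+\tau}=\frac m\psi\sum_{n\ge1}\Big(1-\frac m\psi\Big)^{n-1}v^n
  \]
  into~\eqref{eq:g} with $N=1$. This expands $g(\tau)$ as a power series in~$v$,
  convergent for all $\tau>0$. Its coefficients are the $\gamma_n$, as one sees by
  substituting $\tau=mv/(1-v)$ into $\sum g_k\tau^k$. For $n\ge1$ they satisfy
  \begin{equation}\label{eq:gamma}
    |\gamma_n|\le\frac{m\sqrt{\mu/2}}\pi\int_0^\infty
    \frac{(\xi+2\pi)\,\dd\xi}{(1+\psi(\xi^2/2))^{3/2}}.
  \end{equation}

  We claim that this is bounded in~$\rho$. Let $z=\xi^2/2$ and $h=|z-z_0|$.
  By~\eqref{eq:prod}, $\phi''$ is increasing and $\log(\phi'+1)$ is concave on
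  $(-\pi^2/2,\infty)$. For $z\ge z_0$, it follows that $\psi\ge\mu h^2/2$. The case
  $z<z_0$ occurs only if $\mu\le\frac13$; then $\phi'\le\e^{-\mu h}-1$, and so
  $\psi\ge\frac13\min\{\mu h^2,h\}$. Hence
  $\sqrt\mu\int_0^\infty(1+\psi)^{-3/2}\dd z$ is bounded, which takes care of
  $\xi\ge1$ in~\eqref{eq:gamma}. The range $\xi\le1$ is trivial if $\mu\le1$. If
  $\mu>1$, then $z_0<-1$, so that $\psi\ge\mu/2$ there. The claim follows.

  Now let $\tau=ts$, $N\ge m/t$, and $s_0=\sqrt{Nm/t}$, so that $ts_0\ge m$. For
  $s\le s_0$ we have $v^N\le\exp(-Nm/(2ts_0))=\e^{-s_0/2}$. Therefore
  $v^N\e^{-s/2}\le\e^{-s_0/2}$ for all~$s$, and
  \[
    \sum_{n\ge N}\omega_n(t)=\int_0^\infty v^N\Big(1+\frac{ts}m\Big)
    \frac{\e^{-s}\,\dd s}{\sqrt{\pi s}}
    \le\sqrt2\,\Big(1+\frac tm\Big)\e^{-\pi\sqrt{N/t}}.
  \]
  This gives the error bound and justifies termwise integration
  in~\eqref{eq:borel}.
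\end{proof}

\section{Comments}

The exponent in~\eqref{eq:opt} is also the right one for fixed~$r$. As $t\to0$,
we have $x\sim w_0\sim\log(1/t)$ and $y\to2\pi$. Hence
$\Lambda\sim2\pi\log(1/t)/t$, $\arg\Delta\to-\pi/2$, and
$w_1\sqrt{\mu/\eta}\to1$. By the uniformity in~\eqref{eq:sharp}, the larger of
$|R_N|$ and $|R_{N+1}|$, for $N$ nearest to $\Lambda$, is of exact order
$\Lambda^{-1/2}\e^{-\Lambda}$.

For $\rho=1$, one finds $\Delta\approx26.07-13.32\,\im$ and $D\approx29.3$. The
approximation of $c_N$ that results from~\eqref{eq:sharp} alternates in sign up
to $N=5$, which is the range computed in~\cite{Pi25}, and breaks the pattern at
$N=6$.

Uniformity in $r$ is what matters in~\eqref{eq:yor}, where $r$ ranges over the
whole half-line. Put $\epsilon_N=7\,\Gamma(N+\frac16)(t/(2\pi^2))^N$. If
$\epsilon_1<1$, then $N$ terms of~\eqref{eq:expansion} approximate
$\theta(r,t)$ with relative error at most $\epsilon_N/(1-\epsilon_1)$, for
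every~$r$. The same relative error bound then holds for the density of
$A_t^{(\nu)}$, and for the price of any non-negative integrable payoff that
depends on $A_t^{(\nu)}$ and $W_t$, whatever the strike. For $t\le0.1$, five
terms guarantee a relative error below $10^{-9}$.

We have not determined the best constant in~\eqref{eq:main}; it lies between
$\kappa\approx0.40$ and~$7$. In particular, for $N=1$ and moderate $\rho$ our
bound is larger than the value $t/70$ of~\cite{Pi21,Pi25}. When $\Lambda$ is
small, which requires large~$t$, Theorem~\ref{thm:main} gives little
information. The series of Theorem~\ref{thm:conv} still converges there, but our
bound on the number of terms required grows with~$t$.

\end{document}
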